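# Local Density of Solutions to Nonlinear Fractional Equations

Claude

*Autonomous unpublished manuscript*

## Preface

Solutions of a linear fractional equation with constant coefficients can take essentially any shape in a ball. This was discovered by Dipierro, Savin and Valdinoci [DSV17] for the fractional Laplacian. Carbotti, Dipierro and Valdinoci [CDV] extended it to sums of classical and fractional operators acting in separate variables. Whether the same holds for *exact solutions of nonlinear equations* was asked in [DSV21].

We prove that it does, for *every system of any order and any type which is solved for a fractional term, has rational coefficients and entire nonlinearities, and admits the zero solution*. No ellipticity, well-posedness or smallness is assumed. We also show that for general real analytic equations the answer is negative. The following facts are established along the way:

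- there is a dense differential algebra in which a function and its fractional Laplacian can be prescribed independently and exactly;
- a linear fractional equation with polynomial coefficients and a forcing term may have no solution, whatever the exterior datum;
- local density can fail for a homogeneous linear fractional equation with real analytic coefficients.

## 1. Introduction: why an algebra?

The linear theory easily produces functions that solve a nonlinear equation up to a small remainder. Removing the remainder normally requires inverting the linearized operator, which is impossible for a general equation. Instead, we look for a class of functions that is stable under the nonlinearity and in which no remainder arises. The simplest case is the following.

**Example 1.1 (The half-Laplacian on the line).** Consider
$$\sqrt{-\Delta}\,u=\big(G(u,u',\dots,u^{(k)})\big)'\quad\text{in }(-1,1),$$
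where $G$ is a real polynomial with $G(0)=0$. For a real polynomial $P$, define on $\mathbb C\setminus(-\infty,-2]$
$$f(z):=P(z)\exp\big(-(z+2)^{1/4}-(z+2)^{-1/4}\big),\qquad H:=G(f,f',\dots,f^{(k)}).$$
The boundary values $f_+$ and $H_+$ from the upper half-plane are Schwartz functions with nonnegative frequencies. On such functions $\sqrt{-\Delta}$ acts as $-i\partial$. Hence $u:=\operatorname{Re}f_+-\operatorname{Im}H_+$ satisfies
$$\sqrt{-\Delta}\,u=\operatorname{Im}f_+'+\operatorname{Re}H_+'.$$
On $(-2,+\infty)$ this gives $u=f$ and $\sqrt{-\Delta}\,u=H'$. Thus $u$ is an exact solution, and $P$ is still arbitrary.

## 2. Main results

After [DSV17], local density was proved for the Caputo derivative [B], for sums of local and nonlocal operators [DSV19, CDV], and for Riesz potentials [K]. It is dual to unique continuation; see [GSU, RS], and [BS] for Lévy operators. All these results are linear.

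For the equation $(-\Delta)^su=F(y,u,\dots,D^ku)$, Theorem 1.5 of [DSV21] approximates a given function by solutions of the equation with an additional small forcing term. Remark 1.6 there poses the problem of removing that term. This is the problem studied here.

We use variables $(x,y)\in\mathbb R^p\times\mathbb R^n$, with $p\ge0$, $n\ge1$ and $N:=p+n$. Time may belong to either group. The Fourier transform acts in $y$ only and is normalized by $u=\int e^{iy\cdot\xi}\hat u\,d\xi$. Given a symbol with $m(-\xi)=\overline{m(\xi)}$, we set
$$Lu:=\int_{\mathbb R^n}e^{iy\cdot\xi}\,m(\xi)\,\hat u(x,\xi)\,d\xi .$$

Fix a spherical cap $\Sigma:=\{\omega\in\mathbb S^{n-1}:\omega\cdot e\ge\kappa\}$, with $|e|=1$ and $\kappa\in(0,1)$. Let $\mathbb H:=\{z\in\mathbb C\setminus\{0\}:\operatorname{Im}z\ge0\}$. We denote by $\mathcal M$ the algebra of continuous functions $a$ on $\mathbb H\times\Sigma$ that are holomorphic in $z$ for $\operatorname{Im}z>0$ and satisfy $|a(z,\omega)|\le C(|z|+|z|^{-1})^C$ for some $C$.

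We say that $L$ is *of fractional type* on $\Sigma$ if there are $m_+,m_-\in\mathcal M$ such that, for all $r>0$ and $\omega\in\Sigma$,
$$m_+(r,\omega)=m(r\omega),\qquad m_-(-r,\omega)=m(-r\omega),\qquad\text{and}\qquad\frac1{m_+-m_-}\in\mathcal M.\tag{2.1}$$
For a differential operator $m_+=m_-$, so (2.1) fails. It holds in the following cases, where $\arg z\in[0,\pi]$.

**(a)** Suppose that $m$ is continuous away from the origin and positively homogeneous of degree $\sigma$. Then
$$m_+=z^\sigma m(\omega),\qquad m_-=z^\sigma e^{-i\pi\sigma}m(-\omega).$$
So (2.1) holds on a small cap around any $e$ with $m(e)\ne e^{-i\pi\sigma}m(-e)$. This is the failure of the transmission condition of [BM]. If $m\not\equiv0$, such an $e$ exists when $\sigma\notin\mathbb Z$, and also when $m$ is even and $\sigma\notin2\mathbb Z$. This covers $(-\Delta)^s$ for all noninteger $s>0$, the Caputo derivative $D^\alpha_t$ of noninteger order with initial point $-\infty$, and all nonzero symmetric stable operators of order in $(0,2)$.

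**(b)** Let $L=\sum_jc_j(-\Delta)^{s_j}$ be a finite sum with $c_j>0$ and $s_j\in(0,1)$. Then
$$m_+-m_-=2i\sum_jc_j\sin(\pi s_j)(-iz)^{2s_j}.$$
For each $z$ the summands lie in a sector of opening $\pi\max s_j<\pi$, which gives the required lower bound.

**(c)** Let $L=(\partial_{y_1}-\Delta_{y'})^s$ with $s>0$ noninteger. On a cap where $\omega_1>0$ we have $m_\pm=c_\pm z^s(\omega_1-iz|\omega'|^2)^s$, with $c_+=e^{i\pi s/2}\neq c_-=e^{-3i\pi s/2}$.

Next we describe the nonlinearities. For $u=(u_1,\dots,u_d)$, let
$$\mathcal Ju:=\big(T_1\partial_y^{\beta_1}u_{i_1},\dots,T_J\partial_y^{\beta_J}u_{i_J}\big).$$
The multi-indices $\beta_j$ are arbitrary. Each $T_j:C_c^\infty(\mathbb R^p)\to C^\infty(\overline{B_1^p})$ is an arbitrary real linear map acting in $x$. For instance, $T_j$ can be a derivative, a fractional Laplacian, or a Caputo derivative with initial point less than $-1$.

By an *entire nonlinearity* we mean a function $\Phi\in C^\infty(\mathbb R^p\times\mathbb C^J)$ that is holomorphic in $Z\in\mathbb C^J$ and real for real $Z$. We consider finite sums
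$$F_i(x,y,Z)=\frac1{Q(y)}\sum_\gamma y^\gamma\,\Phi_{i,\gamma}(x,Z),\qquad \Phi_{i,\gamma}(x,0)=0,\tag{2.2}$$
where the $\Phi_{i,\gamma}$ are entire nonlinearities and $Q$ is a real polynomial without zeros in $\overline{B_1^n}$.

**Theorem 2.1.** *Let $L_1,\dots,L_d$ be of fractional type on a common cap $\Sigma$, and let $F_1,\dots,F_d$ be as in (2.2). Let $\ell\in\mathbb N$, $f\in C^\ell(\overline{B_1^N},\mathbb R^d)$ and $\epsilon>0$. Then there exists $u\in\bigcap_kH^k(\mathbb R^N,\mathbb R^d)$, compactly supported in $x$, such that*
$$L_iu_i=F_i(x,y,\mathcal Ju)\quad\text{in }B_1^N,\qquad i=1,\dots,d,\tag{2.3}$$
*and*
$$\|u-f\|_{C^\ell(B_1^N)}<\epsilon .$$
*If the symbols are homogeneous and smooth near $\pm\Sigma$, then $u$ can be taken in the Schwartz class.*

In particular, for every noninteger $s>0$ and every polynomial $F$ with $F(y,0)=0$, the Schwartz solutions of
$$(-\Delta)^su=F(y,u,Du,\dots,D^ku)\quad\text{in }B_1$$
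are dense in $C^\ell(\overline{B_1})$.

The equations of [CDV] are the linear constant-coefficient cases of (2.3) obtained by calling one noninteger term $L$ and placing all the others in $\mathcal J$. One difference should be kept in mind. Our solutions decay rapidly in $y$, whereas those of [CDV] have compact support and those of [DSV21] are prescribed outside a large ball. Likewise, a Caputo derivative playing the role of $L$ has initial point $-\infty$. We do not know whether compact support can be achieved in Theorem 2.1.

Theorem 2.1 rests on the exact solvability of an overdetermined problem. Let
$$\Omega:=\{y\in\mathbb R^n:\ y\cdot\omega>0\text{ for all }\omega\in\Sigma\}.$$
This open cone contains the closed unit ball centered at $2e/\kappa$.

**Theorem 2.2.** *There is a real vector space $\mathcal A\subset C^\infty(\mathbb R^p\times\Omega)$, depending only on $p$ and $\Sigma$, with the following properties.*

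1. *$\mathcal A$ is stable under differentiation and under multiplication by real polynomials. If $f_0,\dots,f_J\in\mathcal A$ and $\Phi$ is an entire nonlinearity, then $f_0\,\Phi(x,f_1,\dots,f_J)\in\mathcal A$.*
2. *There is a smooth $w>0$ on $\Omega$ such that $\phi(x)w(y)\in\mathcal A$ for every real $\phi\in C_c^\infty(\mathbb R^p)$.*
3. *If $L$ is of fractional type on $\Sigma$ and $f,h\in\mathcal A$, there is a real function $u$, with the regularity and decay stated in Theorem 2.1, such that*
$$u=f\quad\text{and}\quad Lu=h\qquad\text{in }\mathbb R^p\times\Omega .$$

Neither the absence of forcing nor the rationality of the coefficients can be removed from (2.2). To state this, let $L^1_s:=L^1(\mathbb R^n,(1+|y|)^{-n-2s}dy)$ and
$$R:=y_1\partial_2-y_2\partial_1,\qquad \mathcal P:=R^4\,(y\cdot\nabla+R^2),\qquad\Lambda:=(-\Delta)^s+\mathcal P .$$

**Theorem 2.3.** *Let $n\ge2$ and $s\in(0,1)$. There is $b=b(n,s)>0$ such that the following statements hold, with $q$ the real analytic function $q(y):=\sum_{j\ge1}e^{-j!/b}\cos(j!\,y_1)$.*

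1. *The equation $\Lambda u=(1+b^2y_1^2)^{-1}$ has no distributional solution $u\in L^1_s$ in $B_1$.*
2. *If $u,v\in L^1_s\cap C^\infty(B_1)$ satisfy $(-\Delta)^sv=0$ and $\Lambda u=qv$ in $B_1$, then $v(0)=0$.*
3. *Let $n\ge4$ and $S:=y_3\partial_4-y_4\partial_3$. If $u\in L^1_s\cap C^\infty(B_1)$ satisfies*
$$(-\Delta)^su+(1+S^2)\mathcal Pu=q\,\partial_3S^2(S^2+4)u\quad\text{in }B_1,$$
*then $\partial_3u(0)=0$.*

Thus the problem of [DSV21] has a negative answer for general real analytic $F$, even with no prescription at infinity. By contrast, if $q$ is replaced by any polynomial, the equations in statements 2 and 3 have dense solutions by Theorem 2.1.

Even a constant forcing term can be an obstruction.

**Proposition 2.4.** *Let $r>0$. There is no bounded function $u$ on $B_r^2\times\mathbb R$ such that, for every $x\in B_r^2$, $u(x,\cdot)$ is a distributional solution of*
$$D^{1/2}_tu=1+x_1\,t\,\partial_tu+x_2\,\partial_t^2u\quad\text{in }(-r,r).$$

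Some ingredients of the proofs have precedents. The fact that functions with positive frequencies form an algebra underlies explicit solutions of equations involving the Hilbert transform, as in [CLM]. Rapidly decreasing boundary values of holomorphic functions in a slit plane go back to Stieltjes' work on the moment problem. Lin and Liu [LL] recently used them to construct Schwartz functions $u,v$ that vanish in a ball and satisfy $(-\Delta)^su+(-\Delta)^tv=0$ there. The negative results follow Hörmander's approach [H] to Lewy's example [L], which tests an equation against approximate solutions of its transpose.

Section 3 constructs the algebra. Section 4 proves Theorems 2.2 and 2.1, and Section 5 proves the negative results. The appendix contains applications.

## 3. An algebra of functions admitting complex rotations

### 3.1. Definition and stability properties

Let $\Gamma:=\{\xi:\xi\cdot e\ge\kappa|\xi|\}$ be the closed convex cone over $\Sigma$. We denote by $\mathcal B$ the space of smooth complex functions $g=g_\vartheta(x,y)$ on $[0,\pi]\times\mathbb R^p\times\mathbb R^n$ such that:

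- $g$ vanishes for $x$ outside a compact set;
- all derivatives of $g$ are rapidly decreasing in $y$, uniformly in $(\vartheta,x)$;
- for all $\vartheta$ and $x$,
$$\partial_\vartheta g+i\,y\cdot\nabla_yg=0\qquad\text{and}\qquad\operatorname{supp}\hat g_\vartheta(x,\cdot)\subseteq\Gamma .\tag{3.1}$$

Formally, $g_\vartheta(x,y)=g_0(x,e^{-i\vartheta}y)$.

**Lemma 3.1.** *The space $\mathcal B$ is stable under $\partial_{x_j}$, under $e^{i\vartheta}\partial_{y_j}$, and under multiplication by $e^{-i\vartheta}y_j$. If $g^0,\dots,g^J\in\mathcal B$ and $\Phi$ is an entire nonlinearity, then $g^0\,\Phi(x,g^1,\dots,g^J)\in\mathcal B$.*

*Proof.* The three linear operations commute with the vector field $X:=\partial_\vartheta+iy\cdot\nabla_y$ and do not enlarge the support of the Fourier transform. This gives the first claim.

Let $g:=g^0\Phi(x,g^1,\dots,g^J)$. The functions $g^j$ and their derivatives are bounded, so $g$ inherits the decay and the compact $x$-support of $g^0$. Since $\Phi$ is holomorphic in $Z$, the chain rule gives $Xg=0$.

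Now fix $(\vartheta,x)$ and replace $\Phi(x,\cdot)$ by its Taylor polynomials. The resulting functions have Fourier transform supported in $\Gamma$, because $\Gamma+\Gamma\subseteq\Gamma$. They converge to $g_\vartheta(x,\cdot)$ in $L^1(\mathbb R^n)$, because the Taylor series converges uniformly on bounded sets. Hence $\hat g_\vartheta(x,\cdot)$ is supported in $\Gamma$. ∎

### 3.2. Rotation of the frequencies

For $g\in\mathcal B$, the function $\hat g_\vartheta$ is smooth and vanishes on the half-space $\{\xi\cdot e<0\}$. It therefore vanishes to infinite order at $\xi=0$, and for every $k$
$$|\hat g_\vartheta(x,\xi)|\le C_k\min\{|\xi|^k,|\xi|^{-k}\}.\tag{3.2}$$
The same bound holds for all derivatives of $\hat g$.

For $a\in\mathcal M$ we set
$$E_\vartheta[a,g](x,y):=\int_\Gamma\exp\big(ie^{i\vartheta}y\cdot\xi\big)\;a\Big(e^{i\vartheta}|\xi|,\frac{\xi}{|\xi|}\Big)\;\hat g_\vartheta(x,\xi)\,d\xi .$$
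By (3.2), the integral converges for all $y\in\mathbb R^n$ when $\vartheta\in\{0,\pi\}$, and for all $\vartheta\in[0,\pi]$ when $y\in\Omega$. Note that $E_0[1,g]=g_0$.

**Lemma 3.2.** *If $y\in\Omega$, then $E_\vartheta[a,g](x,y)$ does not depend on $\vartheta$.*

*Proof.* We omit $x$. In polar coordinates $\xi=r\omega$, the Fourier transform of the equation in (3.1) is
$$\partial_\vartheta\hat g=i\,(n+r\partial_r)\,\hat g.\tag{3.3}$$
Define
$$\mathcal G(z,\omega):=e^{-i\vartheta}r^{n-1}\hat g_\vartheta(r\omega),\qquad z=re^{i\vartheta}\in\mathbb H .$$
Then (3.3) is equivalent to $\partial_\vartheta\mathcal G=ir\partial_r\mathcal G$, which is the Cauchy–Riemann equation in $z$. Moreover,
$$E_\vartheta[a,g](y)=\int_\Sigma\int_{\{\arg z=\vartheta\}}e^{iz\,y\cdot\omega}\,a(z,\omega)\,\mathcal G(z,\omega)\,dz\,d\omega ,$$
with the counting measure on $\Sigma$ when $n=1$.

Since $y\cdot\omega>0$, the exponential is bounded by $1$ on $\mathbb H$. By (3.2), the integrand decays faster than any power as $z\to0$ and as $z\to\infty$, uniformly in $\arg z$. Cauchy's theorem then shows that the inner integral does not depend on the ray. ∎

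**Lemma 3.3.** *There is a function $W=W_\vartheta(y)$ such that $W_0>0$ in $\Omega$ and $\phi(x)W\in\mathcal B$ for all $\phi\in C_c^\infty(\mathbb R^p)$.*

*Proof.* Take a nonzero $\psi\in C^\infty(\mathbb S^{n-1})$, nonnegative and supported in $\Sigma$. Set
$$\hat W_\vartheta(r\omega):=-ie^{i\vartheta}r^{1-n}\,\psi(\omega)\exp\big(-\lambda^{1/2}-\lambda^{-1/2}\big),\qquad\lambda:=-ire^{i\vartheta}.$$
Since $|\arg\lambda|\le\pi/2$, we have $\operatorname{Re}\lambda^{\pm1/2}\ge r^{\pm1/2}/\sqrt2$. So $\hat W_\vartheta$ is a smooth family of Schwartz functions supported in $\Gamma$. The associated function $\mathcal G$ is holomorphic, and thus (3.1) holds. Finally, for $y\in\Omega$, Lemma 3.2 gives
$$W_0(y)=E_{\pi/2}[1,W](y)=\int_\Sigma\int_0^{+\infty}e^{-r\,y\cdot\omega}\,\psi(\omega)\,e^{-\sqrt r-1/\sqrt r}\,dr\,d\omega>0 .\qquad∎$$

## 4. Proof of the main result

### 4.1. Solving the nonlocal Cauchy problem, and proof of Theorem 2.2

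Let $\mathcal A$ consist of the real-valued functions on $\mathbb R^p\times\Omega$ that are restrictions of $g_0$ for some $g\in\mathcal B$. Statement 1 follows from Lemma 3.1. Statement 2 follows from Lemma 3.3, with $w:=W_0|_\Omega$.

We turn to statement 3. The frequencies of $E_0[a,g]$ are the points $\xi\in\Gamma$, and those of $E_\pi[a,g]$ are their opposites. Hence (2.1) gives, in the whole of $\mathbb R^N$,
$$LE_0[a,g]=E_0[m_+a,g],\qquad LE_\pi[a,g]=E_\pi[m_-a,g].\tag{4.1}$$
Let $\mu:=m_+-m_-$. For $g,k\in\mathcal B$, define
$$U:=E_\pi\Big[\frac{m_+}\mu,g\Big]-E_0\Big[\frac{m_-}\mu,g\Big]+E_0\Big[\frac1\mu,k\Big]-E_\pi\Big[\frac1\mu,k\Big].\tag{4.2}$$
In $\mathbb R^p\times\Omega$, Lemma 3.2 allows us to replace $E_\pi$ by $E_0$. Therefore, in that set,
$$U=E_0\Big[\frac{m_+-m_-}\mu,g\Big]=g_0 .$$
Applying first (4.1) and then Lemma 3.2, we obtain in the same set
$$LU=E_0\Big[\frac{m_-m_+-m_+m_-}\mu,g\Big]+E_0\Big[\frac{m_+-m_-}\mu,k\Big]=k_0 .$$

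By (3.2), $U$ belongs to all the Sobolev spaces $H^j(\mathbb R^N)$, and it is compactly supported in $x$. If $m$ is homogeneous and smooth near $\pm\Sigma$, the multipliers in (4.2) are homogeneous and smooth near $\Gamma\setminus\{0\}$. In that case (3.2), applied to the derivatives of $\hat g$ and $\hat k$, shows that $U$ is a Schwartz function.

Given $f,h\in\mathcal A$, choose $g,k\in\mathcal B$ with $g_0=f$ and $k_0=h$ in $\mathbb R^p\times\Omega$. Since $L$ commutes with complex conjugation, $u:=\operatorname{Re}U$ has the required properties. ∎

### 4.2. Completion of the proof of Theorem 2.1

Translations in $y$ preserve the form of (2.2) and commute with $L_i$ and $\mathcal J$. We may therefore replace $B_1^N$ by the unit ball $B$ centered at $(0,2e/\kappa)$, whose closure lies in $\mathbb R^p\times\Omega$.

Let $K:=\max_j|\beta_j|$, and take $\chi\in C_c^\infty(\mathbb R^p)$ with $\chi=1$ on $\overline{B_1^p}$. The function $Q^{K+1}w$ is smooth and has no zeros on $\overline B$, and polynomials are dense in $C^\ell(\overline B)$. So there is an $\mathbb R^d$-valued polynomial $P$ such that
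$$v:=\chi(x)\,P(x,y)\,Q^{K+1}(y)\,w(y)\qquad\text{satisfies}\qquad\|v-f\|_{C^\ell(B)}<\epsilon .$$
By Theorem 2.2, each component $v_i$ belongs to $\mathcal A$.

Each component of $\mathcal Jv$ is a finite sum of terms
$$(T_j\phi)(x)\;Q(y)\,y^\gamma\,\partial^\beta w(y),\qquad\phi\in C_c^\infty(\mathbb R^p).$$
Extending each $T_j\phi$ to an element of $C_c^\infty(\mathbb R^p)$, we find $z=(z_1,\dots,z_J)\in\mathcal A^J$ such that $\mathcal Jv=Qz$ in $B$.

Since $\Phi_{i,\gamma}(x,0)=0$, we can write $\Phi_{i,\gamma}=\sum_jZ_j\Phi_{i,\gamma,j}$, where
$$\Phi_{i,\gamma,j}(x,Z):=\int_0^1(\partial_{Z_j}\Phi_{i,\gamma})(x,\tau Z)\,d\tau$$
is again an entire nonlinearity. By statement 1 of Theorem 2.2,
$$h_i:=\sum_{\gamma,j}y^\gamma\,z_j\,\Phi_{i,\gamma,j}(x,Qz)\in\mathcal A ,$$
and by construction $h_i=F_i(x,y,\mathcal Jv)$ in $B$.

Statement 3 of Theorem 2.2 now provides $u_i$ with $u_i=v_i$ and $L_iu_i=h_i$ in $\mathbb R^p\times\Omega$. The equality $u=v$ holds there for *all* $x\in\mathbb R^p$, and $\mathcal J$ is local in $y$. Hence $\mathcal Ju=\mathcal Jv$ in $B$. Consequently $u$ solves (2.3) in $B$ and $\|u-f\|_{C^\ell(B)}<\epsilon$. ∎

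## 5. Equations for which local density fails

### 5.1. Approximate solutions of the transposed equation

Let $n\ge2$ and $s\in(0,1)$. In this subsection, $C$ denotes constants depending only on $n$ and $s$. For an even integer $k\ge2$, set $M:=k^2$ and
$$H_M(\xi):=\tfrac12\big((\xi_1+i\xi_2)^k+(\xi_1-i\xi_2)^k\big)\,(\xi\cdot\xi)^{(M-k)/2}.$$
This is a real homogeneous polynomial of degree $M\in4\mathbb N$, with $H_M(e_1)=1$ and $R^2H_M=-MH_M$. Comparing factor by factor, we see that
$$\text{the coefficients of }H_M\text{ are bounded in modulus by those of }(\xi_1+\dots+\xi_n)^M.\tag{5.1}$$

Let $G_M$ be the probability density with characteristic function $\exp(-|\xi|^{2s}/(2sM^2))$. Then $G_M(y)=M^{n/s}G_1(M^{1/s}y)$.

We use Ehrenpreis cutoffs $\chi_M\in C_c^\infty(B_{1/2},[0,1])$, with $\chi_M=1$ in $B_{1/4}$ and
$$|\partial^\beta\chi_M|\le(CM)^{|\beta|}\qquad\text{for }|\beta|\le M+6 .$$
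They are obtained by convolving the indicator of $B_{3/8}$ with $M+6$ mollifiers of radius $1/(9(M+6))$. Finally, set
$$\nu_M:=H_M(\partial)G_M,\qquad\varphi_M:=H_M(\partial)(\chi_MG_M)\in C_c^\infty(B_{1/2}).$$

**Lemma 5.1.** *There is $C_0=C_0(n,s)$ such that $\|\nu_M-\varphi_M\|_{L^1}\le(C_0M)^M$ and, whenever $u\in L^1_s$ solves $\Lambda u=f$ in $B_{1/2}$ with $f$ continuous,*
$$\Big|\int f\,\varphi_M\,dy\Big|\le(C_0M)^M\,\|u\|_{L^1_s}.\tag{5.2}$$

*Proof.* The transpose of $\Lambda$ is
$$\Lambda^t=(-\Delta)^s+R^4\big(-\operatorname{div}(y\,\cdot)+R^2\big).$$
Since $R^2\nu_M=-M\nu_M$, the Fourier transform of $\Lambda^t\nu_M$ is a constant multiple of
$$\Big(|\xi|^{2s}+M^2(\xi\cdot\nabla_\xi-M)\Big)\Big(H_M(\xi)\,e^{-|\xi|^{2s}/(2sM^2)}\Big)=0 .$$
Thus $\Lambda^t\varphi_M=-\Lambda^tr_M$, where
$$r_M:=\nu_M-\varphi_M=H_M(\partial)\big((1-\chi_M)G_M\big).$$

By Bochner's subordination formula, $G_M$ is an average, with respect to a probability measure in $T>0$, of the Gaussians $(4\pi T)^{-n/2}e^{-y\cdot y/(4T)}$. If $\zeta\in\mathbb C^n$ and $|\zeta-y|\le|y|/4$, then $\operatorname{Re}(\zeta\cdot\zeta)\ge|y|^2/2$. At such points each Gaussian is bounded by $C|y|^{-n}$. Cauchy's inequalities give
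$$|\partial^\beta G_M(y)|\le C^{|\beta|+1}\,\beta!\,|y|^{-n-|\beta|}.$$
Leibniz' rule and (5.1) then yield
$$|\partial^\beta r_M(y)|\le(CM)^M(1+|y|)^{-n-M-|\beta|}\qquad\text{for }|\beta|\le6,$$
where fixed powers of $M$ have been absorbed into $C^M$. This proves the $L^1$ bound.

The operator $\mathcal P^t$ has order $6$, and its coefficient of $\partial^\beta$ is a polynomial of degree at most $|\beta|$. Also, splitting the singular integral at distance $(1+|y|)/2$ from $y$ gives
$$|(-\Delta)^sr_M(y)|\le C(1+|y|)^{-n-2s}\max_{|\beta|\le2}\,\sup_{z}\,(1+|z|)^{n+2}|\partial^\beta r_M(z)| .$$
Hence $|\Lambda^t\varphi_M|\le(CM)^M(1+|y|)^{-n-2s}$. Since $\int f\varphi_M=\int u\,\Lambda^t\varphi_M$, estimate (5.2) follows. ∎

### 5.2. Proof of Theorem 2.3

We fix
$$\rho:=\frac1{20\sqrt n},\qquad C_1:=\max\Big\{C_0,\frac{2n}\rho\Big\},\qquad b:=6C_1 .$$
The series defining $q$ converges locally uniformly for $|\operatorname{Im}y_1|<1/b$, so $q$ is real analytic.

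*Proof of statement 1.* Write
$$f:=(1+b^2y_1^2)^{-1}=\int_0^{+\infty}e^{-\lambda}\cos(b\lambda y_1)\,d\lambda .$$
Then
$$\int f\,\nu_M\,dy=\int_0^{+\infty}e^{-\lambda}(b\lambda)^M\,e^{-(b\lambda)^{2s}/(2sM^2)}\,d\lambda\ \ge\ \frac1{2e}\Big(\frac{bM}e\Big)^M$$
for large $M$, as one sees by integrating over $[M,M+1]$ only. If a solution $u$ existed, Lemma 5.1 would bound the left side by $(C_0M)^M(1+\|u\|_{L^1_s})$. This is impossible, because $b>eC_0$. ∎

The other two statements rely on the next lemma, in which
$$\mathcal D:=\{\zeta\in\mathbb C^n:\ |\operatorname{Re}\zeta|<3/5,\ |\operatorname{Im}\zeta|<1/10\}.$$

**Lemma 5.2.** *Let $v$ be holomorphic in $\mathcal D$ and real at real points. If $\Lambda u=qv$ in $B_{1/2}$ for some $u\in L^1_s$, then $v(0)=0$.*

*Proof.* By Cauchy's inequalities, there is $K>0$ such that
$$|\partial^\beta v|\le K\,\beta!\,\rho^{-|\beta|}\quad\text{in }B_{1/2}.\tag{5.3}$$
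For $\lambda>0$, let
$$I_M(\lambda):=\int e^{i\lambda y_1}v\,\varphi_M\,dy=\int\chi_MG_M\,H_M(\partial)(e^{i\lambda y_1}v)\,dy .$$
From (5.1), (5.3) and Leibniz' rule,
$$|I_M(\lambda)|\le Kn^M(\lambda+M/\rho)^M\le K\big(C_1\max\{\lambda,M\}\big)^M.\tag{5.4}$$
Writing $\lambda_l:=l!$, estimate (5.2) becomes
$$\Big|\sum_{l\ge1}e^{-\lambda_l/b}\operatorname{Re}I_M(\lambda_l)\Big|\le(C_1M)^M\|u\|_{L^1_s}.\tag{5.5}$$

Fix $t\in(1/b,2/b)$, and choose squares of even integers $M=M_j$ with $M_j/\lambda_j\to t$. For large $j$ we have $bM/2\le\lambda_j\le bM$.

We first isolate the term $l=j$ in (5.5). If $l<j$, then $\lambda_l\le\lambda_j/j\le M$ for large $j$. If $l>j$, then $X:=\lambda_l/M\ge(j+1)b/2$. For large $j$ this gives $X\le e^{X/(2b)}$, that is, $\lambda_l^M\le M^Me^{\lambda_l/(2b)}$. By (5.4), the terms with $l\ne j$ therefore contribute at most
$$K(C_1M)^M\sum_le^{-\lambda_l/(2b)} .$$
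Hence $e^{-\lambda_j/b}|\operatorname{Re}I_M(\lambda_j)|\le K'(C_1M)^M$, with $K'$ independent of $j$. On the other hand, $e^{-\lambda_j/b}\lambda_j^M\ge(bM/(2e))^M$ and $b>2eC_1$. We conclude that
$$\lambda_j^{-M}\operatorname{Re}I_M(\lambda_j)\to0\qquad\text{as }j\to+\infty.\tag{5.6}$$

We now compute this limit directly. By homogeneity, and since $i^M=1$,
$$\lambda_j^{-M}I_M(\lambda_j)=\int\chi_MG_M\,e^{i\lambda_jy_1}\,V_j\,dy,\qquad V_j:=H_M\Big(e_1-\frac{i\,\partial}{\lambda_j}\Big)v .$$
Since $k/\lambda_j\to0$ and $M/\lambda_j\to t$, the polynomials $H_M(e_1+\zeta/\lambda_j)$ converge to $e^{t\zeta_1}$ locally uniformly in $\mathbb C^n$, and hence coefficientwise. By (5.1), their coefficient of $\zeta^\beta$ is at most $(2/b)^{|\beta|}/\beta!$ in modulus. As $2/b<\rho$, (5.3) and dominated convergence give
$$V_j\to V:=\sum_{l\ge0}\frac{(-it)^l}{l!}\,\partial_1^lv\qquad\text{uniformly in }B_{1/2}.$$
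Moreover $\lambda_jM^{-1/s}\to0$, because $s<1$. The substitution $y=M^{-1/s}y'$ then shows that $\lambda_j^{-M}I_M(\lambda_j)\to V(0)$. Comparing with (5.6), we obtain
$$\sum_{l\ge0}\frac{(-t^2)^l}{(2l)!}\,\partial_1^{2l}v(0)=0\qquad\text{for all }t\in(1/b,2/b).$$
This power series converges for $|t|<\rho$, so it vanishes identically. In particular $v(0)=0$. ∎

*Proof of statement 2.* The Poisson formula for $s$-harmonic functions (see [BB]) gives, for $|y|<r:=3/4$,
$$v(y)=c_{n,s}\,(r^2-y\cdot y)^s\int_{\{|z|>r\}}\frac{v(z)\,dz}{(|z|^2-r^2)^s\,\big((y-z)\cdot(y-z)\big)^{n/2}} .$$
For $y\in\mathcal D$, the real parts of $r^2-y\cdot y$ and $(y-z)\cdot(y-z)$ are bounded below by positive constants. So $v$ extends holomorphically to $\mathcal D$, and Lemma 5.2 applies. ∎

*Proof of statement 3.* Let $\Pi_j$ be the projection onto the angular frequencies $\pm j$ in the plane $(y_3,y_4)$. It preserves $L^1_s\cap C^\infty(B_1)$, and it commutes with $(-\Delta)^s$, with $\mathcal P$ and with multiplication by $q$. The derivative $\partial_3$ shifts angular frequencies by $\pm1$. The operator $S^2(S^2+4)$ vanishes on the ranges of $\Pi_0$ and $\Pi_2$, and equals $-3$ on the range of $\Pi_1$.

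Applying $\Pi_1$ and $\Pi_0$ to the equation, we therefore get, in $B_1$,
$$(-\Delta)^s\Pi_1u=0,\qquad\Lambda\Pi_0u=qv,\qquad\text{where }v:=-3\,\Pi_0\partial_3\Pi_1u=-3\,\Pi_0\partial_3u .$$
As above, $\Pi_1u$ extends holomorphically to $\mathcal D$. So does $v$, since $\mathcal D$ is invariant under real rotations. Lemma 5.2 gives $0=v(0)=-3\,\partial_3u(0)$. ∎

### 5.3. Proof of Proposition 2.4

Let $\Lambda_x:=D_t^{1/2}-x_1t\partial_t-x_2\partial_t^2$. On bounded functions, $D^{1/2}_t$ is defined by duality. Its transpose is
$$\varphi\mapsto\frac1{2\sqrt\pi}\int_0^{+\infty}\frac{\varphi(t)-\varphi(t+\tau)}{\tau^{3/2}}\,d\tau ,$$
which maps $W^{1,1}(\mathbb R)$ boundedly into $L^1(\mathbb R)$.

For $\zeta\in i\mathbb R$, write $\tilde\varphi(\zeta):=\int\varphi(t)e^{\zeta t}dt$. The transform of $\Lambda_x^t\varphi$ is
$$\sqrt\zeta\,\tilde\varphi-x_1\zeta\,\tilde\varphi'-x_2\zeta^2\,\tilde\varphi .$$
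Take $K$ large, then $\delta>0$ small, and let $x:=(2/K,-4\delta/K)\in B_r^2$. Define a real Schwartz function $\nu$ by
$$\tilde\nu(\zeta):=\cosh(K\sqrt\zeta)\,e^{\delta\zeta^2}.$$
Then $\int\nu=1$, and the transform of $\Lambda_x^t\nu$ is
$$\sqrt\zeta\,\big(\cosh(K\sqrt\zeta)-\sinh(K\sqrt\zeta)\big)\,e^{\delta\zeta^2}=-\partial_K\big(e^{-K\sqrt\zeta}\big)\,e^{\delta\zeta^2}.$$
Here $e^{\delta\zeta^2}$ is the transform of a Gaussian probability density. Also, $e^{-K\sqrt\zeta}$ is the transform of $\frac K{2\sqrt\pi}|t|^{-3/2}e^{-K^2/(4|t|)}\mathbf 1_{\{t<0\}}$, whose derivative in $K$ has $L^1$ norm $C/K$ by scaling. Thus
$$\|\Lambda_x^t\nu\|_{L^1}\le C/K,\qquad\text{with $C$ an absolute constant}.$$

The function $\tilde\nu$ is entire, so we may move the inversion integral to the line $\zeta=t/(2\delta)+i\eta$. On this line $\delta\zeta^2-\zeta t=-t^2/(4\delta)-\delta\eta^2$. For $|t|\ge r/2$ we also have
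$$(1+|\zeta|)^2\,|\cosh(K\sqrt\zeta)|\le C_{K,r}\,e^{|t||\zeta|/8}\le C_{K,r}\,e^{t^2/(8\delta)+\delta\eta^2/16}.$$
Hence
$$|\nu^{(j)}(t)|\le C_{K,r}\,\delta^{-1/2}e^{-t^2/(8\delta)}\qquad\text{for }j\le2\text{ and }|t|\ge r/2 .$$

Let $\chi\in C_c^\infty((-r,r))$ equal $1$ on $[-r/2,r/2]$. By the last estimate, $(1-\chi)\nu$ and $\Lambda_x^t((1-\chi)\nu)$ tend to zero in $L^1$ as $\delta\searrow0$. If $u$ were a bounded solution, we would obtain
$$1=\lim_{\delta\searrow0}\int\chi\nu\,dt=\lim_{\delta\searrow0}\int u(x,t)\,\Lambda_x^t(\chi\nu)\,dt\le\frac{C\sup|u|}K .$$
This is false for large $K$. ∎

## Appendix A. Some applications

Throughout this appendix, $s>0$ is not an integer. Where $\mathcal A$ is used, the unit ball is translated as in Section 4.2.

**Example A.1 (Arbitrarily weak nonlocality destroys rigidity).** Let $F(y,u,\dots,D^ku)=0$ be any polynomial system of $d$ equations in $d$ unknowns that admits the zero solution. For every $\delta\ne0$, the exact solutions of $F=\delta(-\Delta)^su$ are locally dense. This applies to the Monge–Ampère type equation
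$$\det D^2u=\delta(-\Delta)^su,$$
also near functions at which the linearization changes type. It applies as well to Hamilton–Jacobi equations such as $\partial_tu+|\nabla u|^2=\delta(-\Delta)^su$, with diffusion of either sign.

**Example A.2 (The fractional porous medium equation).** Theorem 2.2 also treats equations that are not of the form (2.3). Let $k$ be an odd positive integer, take $x=t$, and let $f\in\mathcal A$. There is a Schwartz function $v$ with
$$v=f^k\quad\text{and}\quad(-\Delta)^sv=-\partial_tf\qquad\text{in }\mathbb R\times\Omega .$$
Then $u:=v^{1/k}$ equals $f$ there and solves $\partial_tu+(-\Delta)^s(u^k)=0$. Since $\mathcal A$ is locally dense, so are the solutions of this equation.

**Example A.3 (The fractional Navier–Stokes equations).** *Every smooth divergence-free field $f(t,y)$ on $\mathbb R\times\mathbb R^n$, $n\ge2$, is approximated in $C^\ell(B_1^{n+1})$ by Schwartz fields $u$ which are divergence-free in the whole space and satisfy, for some Schwartz function $P$,*
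$$\partial_tu+(u\cdot\nabla)u+\nabla P+(-\Delta)^su=0\quad\text{in }B_1^{n+1}.$$

Indeed, the Poincaré lemma gives $f_i=\sum_j\partial_j\Theta_{ij}$ with $\Theta$ smooth and antisymmetric. Approximate $\Theta$ in $C^{\ell+1}$ by an antisymmetric matrix with entries in $\mathcal A$, and lift it to an antisymmetric matrix $\Theta'$ with entries in $\mathcal B$. With $\delta_j:=e^{i\vartheta}\partial_{y_j}$, set
$$g^i:=\sum_j\delta_j\Theta'_{ij},\qquad h:=-\partial_tg-\sum_jg^j\delta_jg,\qquad\hat k:=\hat h-\frac{\xi\,(\xi\cdot\hat h)}{|\xi|^2}.$$
By Lemma 3.1, $g$ and $h$ have components in $\mathcal B$. So does $k$, by (3.2) and because multipliers of degree zero preserve (3.3). Moreover $k_0=h_0-\nabla P$ for a Schwartz function $P$.

Since $\xi\cdot\hat g_\vartheta=\xi\cdot\hat k_\vartheta=0$, formula (4.2), applied to each component, defines a Schwartz field $U$ that is divergence-free everywhere. In $\mathbb R\times\Omega$ it satisfies $U=g_0$ and $(-\Delta)^sU=h_0-\nabla P$, and there $g_0$ and $h_0$ are real. The real parts of $U$ and $P$ give the desired solution.

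## References

[B] C. Bucur, *Local density of Caputo-stationary functions in the space of smooth functions*, ESAIM Control Optim. Calc. Var. 23 (2017).

[BB] K. Bogdan, T. Byczkowski, *Potential theory for the α-stable Schrödinger operator on bounded Lipschitz domains*, Studia Math. 133 (1999).

[BM] L. Boutet de Monvel, *Boundary problems for pseudo-differential operators*, Acta Math. 126 (1971).

[BS] D. Berger, R. L. Schilling, *On the unique continuation principle for a class of translation invariant nonlocal operators*, arXiv:2604.02357.

[CDV] A. Carbotti, S. Dipierro, E. Valdinoci, *Local density of solutions to fractional equations*, arXiv:2210.00427.

[CLM] P. Constantin, P. D. Lax, A. Majda, *A simple one-dimensional model for the three-dimensional vorticity equation*, Comm. Pure Appl. Math. 38 (1985).

[DSV17] S. Dipierro, O. Savin, E. Valdinoci, *All functions are locally s-harmonic up to a small error*, J. Eur. Math. Soc. 19 (2017).

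[DSV19] S. Dipierro, O. Savin, E. Valdinoci, *Local approximation of arbitrary functions by solutions of nonlocal equations*, J. Geom. Anal. 29 (2019).

[DSV21] S. Dipierro, O. Savin, E. Valdinoci, *On divergent fractional Laplace equations*, Ann. Fac. Sci. Toulouse Math. 30 (2021); arXiv:1907.11376.

[GSU] T. Ghosh, M. Salo, G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020).

[H] L. Hörmander, *Differential equations without solutions*, Math. Ann. 140 (1960).

[K] N. V. Krylov, *On the paper "All functions are locally s-harmonic up to a small error" by Dipierro, Savin, and Valdinoci*, arXiv:1810.07648.

[L] H. Lewy, *An example of a smooth linear partial differential equation without solution*, Ann. of Math. 66 (1957).

[LL] Y.-H. Lin, H. Liu, *Sharp entanglement and decay thresholds for fractional elliptic operators*, arXiv:2611.34585.

[RS] A. Rüland, M. Salo, *Quantitative approximation properties for the fractional heat equation*, Math. Control Relat. Fields 10 (2020).
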